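\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\GG}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maxinv}{maxinv}
\DeclareMathOperator{\mult}{mult}

\begin{document}
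\title{Log resolution without history via square roots of weighted centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted algorithm of Abramovich, Temkin and W{\l}odarczyk resolves $X\subset Y$ in characteristic $0$ without using history. Its exceptional divisor need not have normal crossings, and its output may have a singular coarse space. We remove both defects. If each center is replaced by its square root, the exceptional divisor has simple normal crossings and is transversal to the resolved variety, although neither the invariant nor the center refers to it. Further blowings up of the same kind, each determined by the current stack alone, make the coarse spaces smooth. We prove that roots are necessary, and that the further steps must consult the stabilizers.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

\subsection{Statement of results}
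Stacks in this paper are Deligne--Mumford and of finite type over a field $k$ of characteristic $0$. A \emph{pair} $X\subset Y$ is a reduced closed substack, not necessarily equidimensional, of a smooth stack.

Abramovich, Temkin and W{\l}odarczyk \cite[Theorem 1.1.1]{ATW}, and independently McQuillan \cite{McQuillan}, resolve pairs by iterating a single operation. In \cite{ATW} there is an invariant $\inv_p(X)$, and we write $\maxinv(X)$ for its maximum on $\Sing X$, or $-\infty$ if $X$ is smooth. The locus where the maximum is attained carries a center
$$\bar J=(x_1^{1/w_1},\ldots,x_l^{1/w_l}),\qquad \gcd(w_1,\ldots,w_l)=1,$$
whose stack-theoretic weighted blowing up lowers $\maxinv$. The outcome is in general not a log resolution, and the centers can be tangent to earlier exceptional divisors \cite[\S 8.3]{ATW}. Our first result is that doubling the weights corrects this.

\begin{theorem}\label{Th:log}
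For a pair with $X$ singular, let $F(X\subset Y)=(X'\subset Y')$ consist of the blowing up of
$$\bar J^{1/2}=(x_1^{1/(2w_1)},\ldots,x_l^{1/(2w_l)})$$
and the proper transform of $X$.
\begin{enumerate}
\item $F$ is functorial for smooth surjective morphisms, $Y'$ is smooth, and $\maxinv(X')<\maxinv(X)$. The iteration ends in a pair $X_n\subset Y_n$ with $X_n$ smooth, and this pair is functorial for all smooth morphisms.
\item The proper transforms $E_1,\ldots,E_n\subset Y_n$ of the exceptional divisors are smooth and form a simple normal crossings divisor $E$, supported exactly on the preimage of $\Sing X$. The substack $X_n$ is transversal to $E$.
\item Every center has normal crossings with the divisors created before it.
\end{enumerate}
\end{theorem}

Part (1) follows from results of \cite{ATW}. Parts (2) and (3) are the new assertions. Since $F$ commutes with passing to an \'etale atlas, it has no access to the earlier divisors, nor even to the stabilizers of $Y$.

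To reach smooth varieties one must go on. An \emph{orbifold} is a smooth separated stack with trivial generic stabilizers. An \emph{orbifold pair} is a pair in which $Y$ is an orbifold and $X$, possibly empty, also has trivial generic stabilizers. The other stabilizers are arbitrary finite groups.

\begin{theorem}\label{Th:full}
There are an upper-semi-continuous invariant $\iota$ of orbifold pairs, with values in a totally ordered set and equal to $\inv$ on $\Sing X$, and a reduced weighted center supported on the maximal locus of $\iota$ whenever $\max\iota\neq-\infty$, with the following properties. Let $\widehat F$ be the operation of blowing up the square root of this center and taking the proper transform.
\begin{enumerate}
\item $\widehat F$ depends only on the pair, is functorial for smooth surjective stabilizer-preserving morphisms, and agrees with $F$ when $X$ is singular.
\item $\widehat F$ lowers $\max\iota$, and after finitely many iterations $\max\iota=-\infty$.
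\item At that point the coarse spaces $\underline X_n\subset\underline Y_n$ are smooth. The exceptional divisors map onto a simple normal crossings divisor $\underline E$ transversal to $\underline X_n$. The morphisms $\underline Y_n\to\underline Y$ and $\underline X_n\to\underline X$ are projective and birational.
\end{enumerate}
If $Y$ is a variety, then $\underline Y_n\to Y$ is an isomorphism away from $\Sing X$, the preimage of $\Sing X$ is $\underline E$, and the construction is functorial for all smooth morphisms of varieties.
\end{theorem}

Thus embedded log resolution by varieties, as in Hironaka's theorem \cite{Hironaka}, results from repeating one operation whose only input is the current pair. The case $X=\emptyset$ is a destackification algorithm with no boundary and no history.

\subsection{The limits of the dream}
One would like to merge the two theorems, and have a single step, functorial for \emph{all} smooth surjective morphisms, whose iteration gives a log resolution with smooth coarse space. This is impossible, even for curves in smooth surfaces and with arbitrary weights.

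\begin{theorem}\label{Th:sharp}
Let $k=\CC$. Consider any rule assigning to each singular pair a weighted center supported in $\Sing X$, compatibly with smooth surjective morphisms. Assume that its iteration always ends with $X_n$ smooth, and that the final pair is compatible with all smooth morphisms.
\begin{enumerate}
\item If all the centers are reduced, there is a curve in a smooth surface for which $X_n$ is tangent to the exceptional divisor.
\item In any case, there is a curve in a smooth surface for which either $X_n$ is not transversal to the exceptional divisor or $\underline Y_n$ is singular.
\end{enumerate}
\end{theorem}

So Theorem \ref{Th:log} needs a root, and it uses the smallest one. Likewise the words ``stabilizer-preserving'' cannot be dropped from Theorem \ref{Th:full}(1), even if the conclusion is wanted only for varieties.

\subsection{Exceptional divisors, stacks, and earlier work}
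Logarithmic versions of the weighted algorithm are known. Quek \cite{Quek} works with toroidal stacks, and Abramovich and Quek \cite{AQ} with multi-weighted blowings up. Closest to Theorem \ref{Th:log} are the algorithms of W{\l}odarczyk \cite{Wlodarczyk} and of Abramovich, Belotto da Silva, Quek, Temkin and W{\l}odarczyk \cite{ABQTW}, which obtain simple normal crossings using smooth weighted centers. In all four the accumulated divisor is part of the input of each step, and the invariant and center are redefined to respect it. In Theorem \ref{Th:log} the input, the invariant and the functoriality are those of \cite{ATW}.

Smooth coarse spaces are obtained in \cite[\S 8.1]{ATW} from the destackification theorems of Bergh \cite{Bergh} and Bergh--Rydh \cite{BR}. Those algorithms carry along an ordered boundary divisor. A manuscript of Rydh entitled \emph{Destackification using weighted blowups} is cited in \cite{AQS}; we have not seen it.

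\subsection{Tools and methods}
When all weights are even, $-1\in\GG_m$ acts as a reflection along the exceptional divisor. Anything defined on the stack is invariant under this reflection, and a smooth invariant subvariety either lies in the fixed divisor or is transversal to it. This is the idea behind Theorem \ref{Th:log}. That functorial centers inherit symmetries is a standard principle; it is applied to torus actions in \cite[\S 2]{ABQTW}.

For Theorem \ref{Th:full} we use the orders of the reflection groups to decide which stratum to treat first. These orders grow along the algorithm, so the stack itself substitutes for an ordered boundary. No assumption is made on their initial values. One of our three kinds of centers is modeled on the divisorialification of \cite{Bergh,BR}. Another is the classical star subdivision lowering the multiplicity of a cone \cite{KKMS}, which is also used in \cite{Bergh}.

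\subsection{Example: a reduced center and its square root}
The example of \cite[\S 8.3]{ATW} is the surface $x^2yz+yz^4=0$, with $\bar J=(x,y,z)$. On the $z$-chart its proper transform is $y(x^2+z)=0$, and the next center $(y,x^2+z)$ is tangent to the exceptional divisor $z=0$. If we blow up $\bar J^{1/2}$ instead, then $z=u^2$ and the equation is $y(x^2+u^2)=0$. The tangency has become a singularity with invariant $(3,3,3)$. The center there is $(x,y,u)$, which has normal crossings with $u=0$.

\tableofcontents

\section{Weighted centers and their blowings up}

Our constructions involve no choices, not even of roots of unity, so they descend from an algebraic closure of $k$. We therefore assume that $k$ is algebraically closed, and ``point'' means closed point.

\subsection{Charts}\label{Sec:charts}
Let $y$ be a point of an orbifold $Y$, with stabilizer $G$ and tangent space $T$. \'Etale locally on the coarse space we have $Y=[U/G]$, with $U$ smooth and affine and $y$ a fixed point \cite[Lemma 2.2.3]{AV}. An equivariant section of $\fm_y\to\fm_y/\fm_y^2$ gives an equivariant map $U\to T$. After shrinking $U$ it is \'etale and preserves stabilizers; we call it a \emph{linear chart}. In particular $G\subset\GL(T)$. If $X\subset Y$ is smooth and passes through $y$, we can choose the section compatibly with its ideal, and then $X$ is the preimage of a $G$-stable subspace.

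\subsection{Centers}
A \emph{weighted center} is a decreasing sequence of ideals $\cJ=(\cJ_m)_{m\ge0}$, trivial away from a closed \emph{support}, such that at each point of the support there are \'etale local coordinates $x_1,\ldots,x_d$ and weights $0\ne w\in\NN^d$ with
$$\cJ_m=(x^\alpha : w\cdot\alpha\geq m).$$
We say that these coordinates \emph{present} $\cJ$. In \cite{ATW} this center is written $(x_i^{1/w_i}:w_i>0)$. We allow the weights to differ on different connected components of the support. The center is \emph{reduced} if its weights have greatest common divisor $1$, and its \emph{square root} is obtained by doubling them.

A center has \emph{normal crossings} with a divisor if it is presented by coordinates in which the divisor is a union of coordinate hyperplanes. A smooth substack is \emph{transversal} to a divisor if in suitable coordinates the divisor is a union of coordinate hyperplanes and the substack is cut out by some of the remaining coordinates.

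\begin{lemma}\label{Lem:eigen}
Let $y$ be a point in the support of a weighted center $\cJ$ on an orbifold, and let $A\subset G$ be an abelian subgroup. Then $\cJ$ is presented at $y$ by eigenvectors of $A$.
\end{lemma}

\begin{proof}
The ideals $\cJ_m$ on $U$ are $A$-stable. Choose an eigenbasis of $\fm_y/\fm_y^2$ adapted to the images of the $\cJ_m\cap\fm_y$, and lift it to eigenvectors $x_i\in\cJ_{w_i}\cap\fm_y$. The center $\cJ'$ defined by these coordinates has the same weights as $\cJ$, and $\cJ'_m\subset\cJ_m$. Counting monomials, $\cJ'_m+\fm_y^N$ and $\cJ_m+\fm_y^N$ have the same colength for every $N$. Hence $\cJ'=\cJ$ near $y$.
\end{proof}

\subsection{Local equations}\label{Sec:equations}
The blowing up $Y'\to Y$ of $\cJ$ is the stack-theoretic Proj of $\bigoplus\cJ_m$. We use the following description; see \cite[\S 3]{ATW}, \cite{Wlodarczyk} and \cite[\S 2]{ABQTW}. Over a chart with presenting coordinates, let
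$$B=U\times_{\bA^d}\Spec k[s,x_1',\ldots,x_d'],\qquad x_i=s^{w_i}x_i',$$
the spectrum of the extended Rees algebra. Let $B_+$ be the complement of the \emph{vertex} $V(x_i':w_i>0)$. Then
$$Y'=[B_+/(G\times\GG_m)],\qquad t\cdot(s,x_i')=(t^{-1}s,\,t^{w_i}x_i'),$$
and the exceptional divisor is $V(s)$. Thus $Y'$ is an orbifold. Its coarse space is the Proj of the $G$-invariants of $\bigoplus\cJ_m$, so it is projective over $\underline Y$.

Call a linear subspace \emph{graded} if it is cut out by linear forms in the $x_i$ that are homogeneous for $w$. Its proper transform is cut out by the same forms in the $x_i'$, and is therefore smooth.

\subsection{The invariant of a pair}\label{Sec:ATW}
We use the following results on an ideal $\cI$ on a smooth stack, from \cite[\S 5.1 and Theorems 5.1.1, 5.3.1, 6.1.1, 6.2.1]{ATW}.
\begin{itemize}
\item[(W1)] The function $\inv_p(\cI)$ is upper-semi-continuous and compatible with smooth morphisms. In bounded dimension its values form a well-ordered set.
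\item[(W2)] It is the largest invariant of a center admissible for $\cI$ at $p$, so enlarging $\cI$ does not increase it. The center attaining it is unique. These centers glue along the maximal locus to a center $J$, compatibly with smooth surjective morphisms. We write $\bar J$ for the associated reduced center.
\item[(W3)] For \emph{every} integer $c\geq1$, on the blowing up of $\bar J^{1/c}$ the pullback of $\cI$ is a power of the exceptional ideal times an ideal $\cI'$, the weak transform. One has $\inv_{p'}(\cI')<\inv_p(\cI)$ whenever $p'$ lies over a point $p$ of the support.
\end{itemize}
For an ideal of order $1$, maximal contact elements belong to the ideal and the coefficient ideal is the ideal itself. So, by the construction of the invariant, $X$ is smooth at $p\in X$ exactly when all entries of $\inv_p(X)=\inv_p(\cI_X)$ equal $1$. If $X$ is singular and $\alpha=\maxinv(X)$, we apply (W2) on the open set $\{\inv\le\alpha\}$. The support of the resulting center is $\Sing X\cap\{\inv\geq\alpha\}$, which is closed in $Y$. This is the center in Theorem \ref{Th:log}; in pure codimension it is the one used in \cite{ATW}.

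\section{Mirrors}

\subsection{Mirrors have normal crossings}
A \emph{reflection} is a nontrivial linear map of finite order that fixes a hyperplane pointwise.

\begin{definition}
A smooth divisor $E$ on an orbifold is a \emph{mirror} if the stabilizer of each $y\in E$ contains a reflection of order $2$ with fixed hyperplane $T_yE$.
\end{definition}

This reflection is central in the stabilizer $G$. Indeed $G$ preserves $T_yE$, hence also some complementary line, and the reflection acts on these two summands by $1$ and $-1$.

\begin{lemma}\label{Lem:nc}
Let $E_1,\ldots,E_n$ be mirrors on an orbifold $Y$, no two having a common component. Then $E=\sum E_j$ has simple normal crossings. Every weighted center on $Y$ has normal crossings with $E$. Every smooth closed substack with no component in $E$ is transversal to $E$.
\end{lemma}

\begin{proof}
Work in a chart at $y$. Keep only the $E_j$ through $y$, and let $\sigma_j$ be their reflections. The element $\sigma_j$ preserves $E_j$ and acts trivially on its tangent space, so it fixes $E_j$ pointwise near $y$. Its fixed locus is a smooth divisor, and hence equals $E_j$. Thus the $\sigma_j$ are distinct. Being central, they generate an abelian group $A$.

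Take any coordinates that are eigenvectors of $A$. Each $\sigma_j$ changes the sign of exactly one of them, which is then an equation of $E_j$, and different $j$ give different coordinates. This proves the first claim, and Lemma \ref{Lem:eigen} gives the second. For the third, apply the second to the center $(\cI_X^m)_m$. None of the coordinates cutting out $X$ defines an $E_j$, since $X\not\subset E_j$ near $y$.
\end{proof}

\subsection{Mirrors and blowing up}

\begin{lemma}\label{Lem:mirror}
Under the blowing up of any weighted center, the proper transform of a mirror is a mirror. If all weights are even, the exceptional divisor is a mirror.
\end{lemma}

\begin{proof}
Only points over the support need attention. Let $b\in B_+$ lie over such a point $y$. The stabilizer of its image in $Y'$ is the stabilizer of $b$ in $G\times\GG_m$. The tangent space of $Y'$ there is $T_bB$ modulo the tangent line to the $\GG_m$-orbit. Given one of the coordinates $s,x'_1,\ldots,x'_d$ vanishing at $b$, the orbit lies in its zero divisor. It therefore suffices to find an element of $G\times\GG_m$ changing the sign of that coordinate and fixing the others.

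For $s$, when the weights are even, take $(1,-1)$. For a mirror with reflection $\sigma$ at $y$, present the center by eigenvectors of $\sigma$. As above the mirror is then $V(x_i)$ for some $i$. Its proper transform is the smooth divisor $V(x_i')$, and we take $(\sigma,1)$.
\end{proof}

\begin{proposition}\label{Prop:even}
Consider any sequence of blowings up of weighted centers with even weights, starting from an orbifold. At each stage the proper transforms of the exceptional divisors are mirrors with no common components, so Lemma \ref{Lem:nc} applies to them.
\end{proposition}

\begin{proof}
Use Lemma \ref{Lem:mirror} and induction. A proper transform has no component in the new exceptional divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:log}]
The ideal of $X'$ contains the weak transform of $\cI_X$. So (W2) and (W3) with $c=2$ show that $\maxinv$ drops, and (W1) gives termination. The functoriality of $F$ follows from (W2). Under a smooth morphism that is not surjective, each center pulls back either to the current center or to the trivial one. This proves (1).

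The assertions on normal crossings and transversality are now \'etale local on $Y$, so we may assume that $Y$ is an affine scheme. They follow from Proposition \ref{Prop:even}, since $X_n$ is smooth and has no component in $E$. All centers lie over $\Sing X$, hence so does $E$. Conversely $Y_n\smallsetminus E\to Y$ is an open immersion on which $X$ pulls back to the smooth stack $X_n\smallsetminus E$, so its image misses $\Sing X$.
\end{proof}

\section{Invariants and centers of an orbifold}

\subsection{Standard and critical groups}
Let $G\subset\GL(T)$ be finite. The fixed hyperplane of a reflection in $G$ is called a \emph{wall}. Its pointwise stabilizer is cyclic. The order of this cyclic group is the \emph{label} of the wall, and the complementary line it preserves is the \emph{root line}.

A subgroup is \emph{parabolic} if it is the pointwise stabilizer of a subspace, or equivalently the stabilizer of a vector. The walls of a parabolic subgroup $H$ are the walls of $G$ containing $T^H$, with the same labels. A parabolic subgroup of $H$ is parabolic in $G$.

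\begin{definition}
The group $G$ is \emph{standard} if in some basis it is the diagonal group $\bmu_{r_1}\times\cdots\times\bmu_{r_d}$, where those $r_i$ that exceed $1$ are pairwise distinct. A minimal non-standard parabolic subgroup is called \emph{critical}.
\end{definition}

Parabolic subgroups of a standard group are standard.

\begin{lemma}\label{Lem:abelian}
If a finite group $H\subset\GL(T)$ preserves a line $L$, and the kernel $K$ of its action on $L$ is standard, then $H$ is abelian. In particular a critical subgroup with a central reflection is abelian.
\end{lemma}

\begin{proof}
The group $H$ normalizes $K$, whose walls have distinct labels, so $H$ preserves each root line of $K$. Its characters on these lines and on $L$ have trivial common kernel. For the last claim let $L$ be the root line of the central reflection; then $K$ is a proper parabolic subgroup.
\end{proof}

Suppose that an abelian critical subgroup $H$ has two walls with the same label. The pointwise stabilizer of their intersection is not standard, so it equals $H$. Thus $T^H$ is that intersection, and $H$ has no other walls.

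\begin{definition}
The \emph{date} of a critical subgroup $H$ is $1$ if the center of $H$ contains no reflection. Otherwise let $r\geq2$ be the largest label of $H$. The date is $r-\frac12$ if $H$ has two walls with label $r$, and $r$ if not.
\end{definition}

\begin{lemma}\label{Lem:commute}
If $G$ has no critical subgroup of date $1$, then its reflections commute. Moreover two walls with the same label $r$ meet in $T^H$ for a critical subgroup $H$ of date $r-\frac12$.
\end{lemma}

\begin{proof}
Reflections with the same wall lie in a cyclic group. Given two different walls, let $H$ be the pointwise stabilizer of their intersection. Its proper parabolic subgroups fix a hyperplane, so they are standard. Hence $H$ is standard or critical, and in the latter case it has a central reflection by assumption. In both cases it is abelian. If the two labels agree it is not standard.
\end{proof}

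\subsection{The invariant}
Let $Y$ be an orbifold, and let $\Sigma\subset Y$ be the locus where the stabilizer is not standard. In a linear chart at $y$ it is the union of the subspaces $T^H$ with $H$ critical. So $\Sigma$ is closed, and these subspaces are its \emph{branches} at $y$. The group $H$ is the generic stabilizer along $T^H$. Each irreducible component of $\Sigma$, and each branch, therefore has a date.

For $y\in\Sigma$ let $a(y)$ be the earliest date of a branch at $y$, and let $b(y)$ be the number of branches with that date. Put
$$\delta(y)=(-a(y),\,b(y)),$$
ordered lexicographically, and put $\delta(y)=-\infty$ for $y\notin\Sigma$.

Fix $y\in\Sigma$ and write $a=a(y)$. Let $W\subset T$ be the intersection of the branches of date $a$, and let $P$ be its pointwise stabilizer. Then $P$ is normal in $G$, it contains every critical subgroup of date $a$, and $W=T^P$. Near $y$ we have $\delta\leq\delta(y)$, with equality exactly on $W$. Hence $\delta$ is upper-semi-continuous, and if $\Sigma\neq\emptyset$ its maximal locus $Z$ is smooth.

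\subsection{The center}\label{Sec:center}
We recall some toric notation. For a finite diagonal group $D$ put
$$N(D)=\{\nu\in\QQ^d:\ \nu\cdot\alpha\in\ZZ\text{ for every $D$-invariant Laurent monomial }x^\alpha\}.$$
Then $N(D)/\ZZ^d=\Hom(D^\vee,\QQ/\ZZ)$, where $D^\vee$ is the character group. Let $r_i$ be the label of $V(x_i)$, or $1$ if this is not a wall. The primitive vector of $N(D)$ on the $i$-th axis is $e_i/r_i$. The quotient of $N(D)$ by the span of these vectors is isomorphic to $D/R$, where $R=\prod\bmu_{r_i}$ is the subgroup generated by reflections.

\begin{lemma}\label{Lem:cyclic}
Assume that $a\geq2$ is an integer and that all labels of $P$ are at most $a$. Then $P$ is abelian and has exactly one wall with label $a$. Diagonalize $P$ so that this wall is $V(x_1)$, and put $m=|P/R|$. There is a unique $\nu\in N(P)$ with
$$\nu_1=\frac1{am},\qquad 0\leq\nu_i<\frac1{r_i}\quad\text{for all }i.$$
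Moreover $\nu_i>0$ exactly when $x_i$ vanishes on $W$.
\end{lemma}

\begin{proof}
The labels of $P$ are distinct, since otherwise Lemma \ref{Lem:commute} gives a branch of date at most $a-\frac12$. One label equals $a$, because $P$ contains a critical subgroup of date $a$. Its root line $L$ is then $P$-stable. The kernel $K$ of $P$ on $L$ is parabolic with all labels less than $a$. A critical subgroup of $K$ would have date less than $a$, so $K$ is standard. By Lemma \ref{Lem:abelian}, $P$ is abelian.

An element of $P$ acting on $L$ through $\bmu_a$ lies in $\bmu_a\cdot K\subset R$. So $P/R$ embeds in $\GG_m/\bmu_a$. It is nontrivial, since $P$ has distinct labels and is not standard. Equivalently, the first coordinate identifies $N(P)/\sum\ZZ e_i/r_i$ with $\frac1{am}\ZZ/\frac1a\ZZ$, where $m>1$. This gives $\nu$, and shows that $\nu$ generates the quotient.

If $x_i$ does not vanish on $W$, it is $P$-invariant and $\nu_i=0$. Conversely suppose $\nu_i=0$. Then $P$ acts on $x_i$ through $\bmu_{r_i}$. If a critical subgroup $H\subset P$ acted nontrivially on $x_i$, we would have $T^H\subset V(x_i)$, hence $H=\bmu_{r_i}\times H'$ with $H'$ the kernel of that action. But $H'$ is standard by minimality and the labels are distinct, so $H$ would be standard. Thus the $i$-th axis lies in every branch of date $a$, and hence in $W$.
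\end{proof}

We attach to $y$ an abelian subgroup $A\subset P$ and a homomorphism $\phi:A^\vee\to\QQ/\ZZ$, in three cases.
\begin{itemize}
\item[(I)] If $a=1$, then $A$ is trivial.
\item[(II)] Under the hypotheses of Lemma \ref{Lem:cyclic}, $A=P$ and $\phi$ is the class of $\nu$.
\item[(III)] Otherwise $A=\prod\bmu_{r_i}$ is generated by the reflections of $P$, which commute by Lemma \ref{Lem:commute}. The map $\phi$ sends the character of the equation of the $i$-th wall to $1/r_i$.
\end{itemize}
These data depend only on $a$ and on the representation $P\subset\GL(T)$. They are therefore preserved by $G$ and constant along $W$ near $y$. In cases (II) and (III) the group $P$ has a wall with label $\lceil a\rceil$. So in all cases
\begin{equation}\label{Eq:order}
\text{the order $e$ of $\phi$ satisfies }e\geq a.
\end{equation}

Now let $y\in Z$. Choose coordinates at $y$ that are eigenvectors of $A$, with characters $\chi_i$, such that $Z=V(x_1,\ldots,x_l)$. For $i\leq l$ let $\nu_i\in(0,1]$ represent $\phi(\chi_i)$, and for $i>l$ put $\nu_i=0$. In case (II) this is the vector of Lemma \ref{Lem:cyclic}. Let $w$ be the primitive integral vector that is a positive multiple of $\nu$.

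\begin{lemma}\label{Lem:center}
These coordinates and weights define a reduced weighted center $\cJ_Y$ with support $Z$, independent of choices. In a linear chart it is presented by linear coordinates in which every $G$-stable subspace and every branch of $\Sigma$ is graded.
\end{lemma}

\begin{proof}
The $x_i$ with $i>l$ are $A$-invariant, since $A$ fixes $Z$ pointwise. So a monomial with character $\chi$ has $\nu$-weight congruent to $\phi(\chi)$ modulo $\ZZ$. Let $\tilde x$ be a member of a second system of coordinates, vanishing on $Z$ and with character $\chi$. Each monomial in its expansion has character $\chi$ and positive weight. That weight is therefore at least the representative of $\phi(\chi)$ in $(0,1]$, which is the weight assigned to $\tilde x$. One filtration thus contains the other, and by symmetry they agree. Since $(A,\phi)$ is intrinsic and constant along $Z$, the local centers are $G$-invariant and glue.

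In a linear chart, write $T$ as the sum of $W$ and its unique $P$-stable complement, and choose an eigenbasis of $A$ in each. Every $P$-stable subspace is then graded. The weight spaces are $G$-stable, because $G$ preserves $P$ and $(A,\phi)$. Hence $T^H$ is graded for every subgroup $H\subset G$.
\end{proof}

\section{Destackification}

\subsection{The invariant drops}

\begin{proposition}\label{Prop:drop}
Let $Y$ be an orbifold with $\Sigma\neq\emptyset$ and $\max\delta=(-a,b)$. Let $Y'\to Y$ be the blowing up of the square root of $\cJ_Y$.
\begin{enumerate}
\item The exceptional divisor $E$ is a mirror, and its label is everywhere at least $2a$.
\item The maximum of $\delta$ on $Y'$ is less than $(-a,b)$.
\item The proper transform of any smooth closed substack is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The divisor is a mirror by Lemma \ref{Lem:mirror}. The characters $\chi_1,\ldots,\chi_l$ generate $A^\vee$, so $e$ is the least common denominator of the $\nu_i$. Hence $e\nu=qw$ for an integer $q$ prime to $e$. Dual to $\phi$ is a homomorphism $\bmu_e\to A$ under which $\zeta$ multiplies $x_i$ by $\zeta^{qw_i}$. It follows that for each $t\in\bmu_{2e}$ some $g\in A$ multiplies every $x_i$ by $t^{-2w_i}$. The element $(g,t)$ fixes all the $x_i'$ and multiplies $s$ by $t^{-1}$. So the label is divisible by $2e$, and \eqref{Eq:order} applies.

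(2) Let $\Sigma'\subset Y'$ be the non-standard locus. The generic stabilizer of a component of $\Sigma'$ contained in $E$ has a central reflection and a label at least $2a$. Its date is thus at least $2a-\frac12>a$. Every other component is the proper transform of a component of $\Sigma$, and has the same date. So no date is less than $a$, and over a chart at $y\in Z$ the branches of date $a$ are the proper transforms of the $b$ such branches at $y$.

By Lemma \ref{Lem:center} and \S\ref{Sec:equations}, these proper transforms are smooth and are cut out by linear forms in $x_1',\ldots,x_l'$. Together the forms span $x_1',\ldots,x_l'$, because the original branches intersect in $W$. So the common intersection is the vertex, and fewer than $b$ of them pass through any point of $B_+$. Thus $\delta<(-a,b)$ on $E$. The same holds on $Y'\smallsetminus E=Y\smallsetminus Z$.

(3) By \S\ref{Sec:charts} the substack is a $G$-stable subspace in a suitable linear chart, and so it is graded.
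\end{proof}

\subsection{Termination}
The values of $\delta$ are not well-ordered, so termination needs its own argument.

\begin{proposition}\label{Prop:end}
Starting from any orbifold $Y_0$, finitely many of the blowings up of Proposition \ref{Prop:drop} lead to an orbifold all of whose stabilizers are standard.
\end{proposition}

\begin{proof}
Suppose that the sequence is infinite. While $a$ is constant $b$ decreases, so $a$ tends to infinity. Let $r_0\geq1$ bound the labels on $Y_0$. We pass to the part of the sequence where all dates exceed $r_0$.

\smallskip
\emph{Step 1: all stabilizers are now abelian.}
Consider a wall of a stabilizer $G$. If it is the wall of the proper transform of an exceptional divisor, it is $G$-stable, since that divisor is smooth. Otherwise its divisor comes from $Y_0$ and its label is at most $r_0$. By Lemma \ref{Lem:commute} no other wall of $G$ has that label, so it is again $G$-stable. Thus $G$ preserves every root line. The kernel of its action on these lines is parabolic and contains no reflection. If it were nontrivial it would contain a critical subgroup of date $1$. So it is trivial, and $G$ is abelian.

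\smallskip
\emph{Step 2: the effect of one blowing up.}
Diagonalize $G$ at a point $y$ of the center, and put $\mult(y)=|G/R|$. This is the multiplicity of the positive orthant as a cone in $N(G)$. The branches are coordinate subspaces. So a wall containing $W$ contains a branch of date $a$, and has label at most $\lceil a\rceil$. There are thus two possibilities:
\begin{itemize}
\item $a$ is an integer, we are in case (II), and $r_i\nu_i<1$ for $i\leq l$;
\item $a=r-\frac12$, we are in case (III), $W$ is the intersection of all the $l\geq2$ walls with label $r$, and $r_i\nu_i=1$ for $i\leq l$.
\end{itemize}
The blowing up is toric, and its coarse space is given by the star subdivision along $\nu\in N(G)$; see \cite[\S 3]{ATW}. The chart $x_i'\neq0$ corresponds to the cone in which $e_i/r_i$ is replaced by $\nu$. That cone and its faces have multiplicity at most $r_i\nu_i\mult(y)$. Hence for $y'$ over $y$ we have $\mult(y')\leq\mult(y)$, and the inequality is strict in case (II).

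In case (III), the proper transforms of the walls with label other than $r$ all pass through $y'$, while at least one of those with label $r$ does not. So the list of labels at $y'$ arises from the list at $y$ by deleting one or more copies of the repeated label $r$ and adding one new label. The new label is at least $2a=2r-1>r$.

\smallskip
\emph{Step 3: finiteness.}
The \emph{type} of a point is the isomorphism class of $G\subset\GL(T)$. Form a graph on the types occurring in our sequence, with an arrow $\tau\to\tau'$ whenever a point of type $\tau'$ lies over a point of a center of type $\tau$. An orbifold has finitely many types. The blowing up near a point of the center is modeled on one of $[T/G]$ determined by the type. Hence finitely many arrows leave each vertex, and all vertices are reached from finitely many initial ones. The type determines $\delta$, which takes infinitely many values, so the graph is infinite. By K\"onig's lemma it contains an infinite path.

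Along this path $\mult$ is eventually constant, and from then on only case (III) occurs. The length of the list of labels does not increase, so it too is eventually constant. After that, each step deletes exactly one copy of a repeated label, so the \emph{set} of labels never loses an element. As it has at most $d$ elements, it is eventually constant. The sum of the list is then bounded. But this sum increases at every step, a contradiction.
\end{proof}

\subsection{The combined algorithm}

\begin{proof}[Proof of Theorem \ref{Th:full}]
Put $\iota=\inv$ on $\Sing X$ and $\iota=\delta$ elsewhere, and declare every value of $\inv$ larger than every value of $\delta$. Since $\Sing X$ is closed, $\iota$ is upper-semi-continuous. The center is $\bar J$ if $X$ is singular and $\cJ_Y$ if $X$ is smooth. Its support contains no component of $X$ or $Y$, so the result is an orbifold pair birational to the given one.

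A smooth stabilizer-preserving morphism changes the representation $T$ by a trivial summand. It is therefore compatible with $\delta$ and, if surjective, with $\cJ_Y$. This gives (1).

While $X$ is singular, Theorem \ref{Th:log}(1) applies. Once $X$ is smooth it stays smooth, and $\max\iota$ drops, by Proposition \ref{Prop:drop}. Proposition \ref{Prop:end} completes the proof of (2).

At the end each stabilizer is a diagonal group $\prod\bmu_{r_i}$, so $\underline Y_n$ is smooth with coordinates $x_i^{r_i}$. By Proposition \ref{Prop:even} the exceptional divisors through a point are distinct walls. In a suitable linear chart $X_n$ is a stable subspace. It lies in no wall, so it contains every root line and is cut out by invariant coordinates. This gives the smoothness and transversality in (3). Projectivity was noted in \S\ref{Sec:equations}.

If $Y$ is a variety, nontrivial stabilizers occur only on exceptional divisors. So all centers lie over $\Sing X$, and by Theorem \ref{Th:log}(2) its preimage is $\underline E$. Morphisms of varieties preserve stabilizers, and so do their base changes. Functoriality follows as in Theorem \ref{Th:log}(1), since coarse spaces commute with flat base change.
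\end{proof}

\section{Two examples}

\subsection{A quotient singularity}
Let $Y=[\bA^3/G]$, where $G$ consists of the diagonal sign changes of determinant $1$. Its coarse space is the hypersurface $x^2=y_1y_2y_3$ used in \cite[\S 1]{ATW} to show that smooth centers need history. The ordinary blowing up of the origin has three charts isomorphic to $Y$, so it makes no progress.

Here the three axes have date $1$, so $\max\delta=(-1,3)$. We blow up the origin with weights $(2,2,2)$, creating a mirror with label $2$. The axes are now disjoint and $\max\delta=(-1,1)$. Blowing them up creates mirrors with label $4$. What remains of $\Sigma$ is three disjoint curves in the first mirror, with generic stabilizer $\bmu_4$, and $\max\delta=(-2,1)$. This is case (II) with $\nu=(\frac14,\frac12,0)$. After this third step all stabilizers are standard.

\subsection{A symmetric plane curve}
The following proof uses the known fact that point blowings up need not make a cyclic action on a surface one generated by reflections; compare \cite[2.29]{Kollar}. The orders $2$ and $3$ are exceptions, as in \cite{Kresch}.

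\begin{proof}[Proof of Theorem \ref{Th:sharp}]
Suppose that a plane curve is singular only at the origin and is invariant under an irreducible subgroup of $\GL_2$. Then its center is invariant, so the two weights are equal, say to $c$. Its blowing up is the $c$-th root stack of the ordinary blowing up along the exceptional curve.

Let $S_3$ act irreducibly on $\bA^2$. For $m=2,3,6$ choose linear coordinates $(x_m,y_m)$ such that the $18$ translates of the three lines $y_m=0$ are distinct. Let $X$ be the union of the translates of the three curves $y_m^m=x_m^{m+1}$. Remove from $X$ and from $Y=\bA^2$ all singular points of $X$ other than the origin. The first center has weights $(c,c)$ for some $c$. Where the branch with exponent $m$ meets the exceptional divisor, the new pair is the quotient of a neighborhood of the origin in
$$C_m=V(y^m-u^c)\subset\bA^2$$
by $\bmu_c$, acting on $u$ alone. The exceptional divisor is $u=0$.

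If $c=1$ the proper transform is smooth, so the algorithm stops, and it is tangent to the exceptional divisor. This proves (1).

Suppose that (2) fails. Then $c\geq2$, and the algorithm applied to $C_m\subset\bA^2$ ends with a smooth coarse space $Q_m$. The proper birational morphism $Q_m\to\bA^2$ is a composition of point blowings up, starting with the origin. By functoriality $\bmu_c$ acts on $Q_m$, and over a neighborhood of the origin $Q_m/\bmu_c$ is open in the final coarse space for $X\subset Y$. So this quotient is smooth. By the Chevalley--Shephard--Todd theorem,
\begin{equation}\label{Eq:CST}
\bmu_c\text{ is generated by reflections at each fixed point of $Q_m$ over the origin.}
\end{equation}

We claim that $c$ divides $6$. Otherwise some prime power $q>3$ divides $c$. Call a fixed point with tangent weights $(\alpha,\beta)$ \emph{bad} if $\alpha$, $\beta$ and $\alpha-\beta$ are all nonzero modulo $q$. A cyclic group generated by reflections on a surface is a product of two reflection groups of coprime orders, and one of them contains $\bmu_q$. So \eqref{Eq:CST} forces every bad point over the origin to be blown up in $Q_m$.

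The blowing up of a bad point has fixed points with weights $(\alpha,\beta-\alpha)$ and $(\alpha-\beta,\beta)$. If neither is bad, then $\beta\equiv2\alpha$ and $\alpha\equiv2\beta$, so $3\alpha\equiv3\beta\equiv0\pmod q$. This contradicts the faithfulness of the action. Thus each bad point has another above it. The blowing up of the origin contains the bad point $(1,-1)$, so infinitely many points must be blown up. This proves the claim.

We may therefore take $m=c$. The curve $C_c$ consists of $c$ lines, and it is invariant under the irreducible group generated by $\bmu_c\times\bmu_c$ and the exchange of $y$ and $u$. So its center has equal weights, one step makes it smooth, and $Q_c$ is the ordinary blowing up of the origin. This surface has a fixed point with weights $(1,-1)$, at which $\bmu_c$ contains no reflection. This contradicts \eqref{Eq:CST}.
\end{proof}

\section{Further comments}

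\subsection{Principalization}
Let $\cI$ be a nowhere zero ideal on a smooth variety $Y$. Blow up $\bar J^{1/2}$ and pass to the weak transform until it is the unit ideal, and then apply Proposition \ref{Prop:end}. Each step depends only on the current stack and ideal. By (W3) and Proposition \ref{Prop:even}, the ideal $\cI\cO_{Y_n}$ is invertible and defines a divisor supported on mirrors. The morphism $Y_n\to\underline Y_n$ is faithfully flat, as the stabilizers are standard. So $\cI$ becomes the ideal of a divisor with simple normal crossings support on the smooth variety $\underline Y_n$.

\subsection{A given boundary}
Let $X\subset Y$ be a pair with $Y$ a variety. Let $D=\sum D_j$ be a simple normal crossings divisor containing no component of $X$. Take the root stack of order $2j$ along each $D_j$, forget $D$, and apply Theorem \ref{Th:full}. These root stacks are blowings up with even weights, so Proposition \ref{Prop:even} covers the whole sequence. The preimage of $D$ is therefore part of the final simple normal crossings divisor. The coarse space is unchanged wherever $X$ is smooth and transversal to $D$, since there the root stack has standard stabilizers and the proper transform is smooth.

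\subsection{Note on the scope of the results}
Proposition \ref{Prop:even} places no condition on how the centers are chosen. It applies to any weighted algorithm that still terminates when its weights are doubled. Our results are confined to characteristic $0$. We do not know whether Theorem \ref{Th:full} holds, with square roots only, for an invariant with well-ordered values.

\end{document}
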